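\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\prt}{\partial}
\newcommand{\om}{\omega}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}
\newcommand{\cH}{{\cal H}}

\begin{document}

\begin{center}
{\Large\bf Chaotic Excitation of Topological Coherent Modes\\[2mm]
for Nonlinear Schr\"odinger Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the two-mode theory of a resonantly driven condensate, one critical line
separates two kinds of periodic motion. This paper treats the full nonlinear
Schr\"odinger equation, with weak coupling $\ep$, in an axially symmetric trap.
A field of a single frequency, rotating up to a small counter-rotating admixture,
excites a vortex. For nonresonant traps, the averaged equations and their energy
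integral are justified for exponentially long times. Under an explicit criterion,
the critical line is proved to split into exponentially many thresholds. The
solution starting from the ground state performs any prescribed sequence of
$\exp(c\ep^{-\varsigma})$ upward and downward population swings, with
$c,\varsigma>0$, and the sequence is selected by the detuning alone. All
hypotheses are verified for a harmonic trap with a Gaussian bump.
\end{abstract}

\section{Introduction}

A dilute trapped Bose condensate obeys the nonlinear Schr\"odinger, or
Gross-Pitaevskii, equation. Its excited stationary states, known as topological
coherent modes, can be populated by a weak field oscillating at a transition
frequency [1]. The best known examples are vortices, which are excited by rotating
fields [2,3]. A recent review is Ref. [4].

Yukalov and Yukalova [5] described this process by averaged equations for two
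modes. These equations are integrable and admit no chaos. The motion changes
abruptly when a separatrix passes through the initial state. For a pumping
parameter $b$ and a small detuning $\delta$, this happens on the {\it critical
line} $b+\delta=1/2$. The averaging in Ref. [5] is formal, and it presupposes that
only one excited mode is resonant. Irregular motion of three modes was later seen
numerically, under several driving fields [6] and without driving [7].

Rigorous results connecting few-mode models with field equations are of two kinds.
The first concerns regular motion and confinement. Periodic two-mode orbits in a
double well are shadowed by exact solutions for long times [8]. For autonomous
equations, there are finite-dimensional manifolds that are invariant up to
exponentially small errors [9,10]. The second kind concerns chaos. Giuliani,
Guardia, Martin and Pasquali [11] realized prescribed finite sequences of energy
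exchanges in the wave, beam and Hartree equations, the length of a sequence being
fixed before the amplitude is taken small. Baldi, Giuliani, Guardia and Haus [12]
obtained $O(\log(1/\ep))$ prescribed oscillations for the Kirchhoff equation at
amplitude $\ep$. Both works adapt the initial data to the sequence and compare the
solution with one orbit of a reduced system. The exponential separation of chaotic
orbits limits the duration of such a comparison.

The purpose of this paper is to find what becomes of the critical line in the full
equation when a vortex is excited. The vortex level is degenerate, so a field that
is not perfectly rotating also drives the antivortex, with a relative amplitude
$\eta$. We show that a window of detunings of width $O(\eta^2)$ then contains at
least $2^N$ thresholds for the swing that follows $N$ earlier ones, and that every
sequence of $N$ swings occurs in this window. The initial state is always the ground state.
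The number $N$ may be exponentially large in a power of $1/\ep$ if the field is
switched on smoothly, and as large as $\ep^{-1/4}$ if it is switched on suddenly.
The precise statement is Theorem 2. Its hypotheses are verified in Theorem 3.

We get past logarithmic times because no single orbit is shadowed. The argument
needs only a small local error in the averaged equations and a small total error
in their energy. Several of the tools are known. The iterated averaging follows
Neishtadt [13], with a frequency filter like that of quasi-adiabatic continuation
[14]. Chaos near loops of a saddle-center is classical in finite dimensions
[15--17], a similar separatrix map describes solitary wave collisions [18], and
our selection of intervals is a form of stretching along paths [19].

\section{Resonant Excitation}

We work in two or three dimensions, with $\hbar=2m_0=1$. Let
$H_0=-\nabla^2+U({\bf r})$, where $U$ is continuous, axially symmetric, and tends
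to $+\infty$ at infinity. We assume that the domain of $H_0$ is
$X=\{u\in H^2:\,Uu\in L^2\}$, as it is for bounded perturbations of a harmonic
trap. Let $E_0$ be the lowest eigenvalue and $\vp_0>0$ its normalized
eigenfunction. We write $\|u\|$ for the $L^2$ norm and
$\|u\|_X=\|(H_0-E_0+1)u\|$. The space $X$ is an algebra, because $H^2$ is an
algebra contained in $L^\infty$.

The equation to be studied is
\begin{equation}\label{gp}
i\,\frac{\prt\vp}{\prt t}=H_0\vp+\ep\left[g|\vp|^2+
a(t)\,(V_1\cos\om t+V_2\sin\om t)\right]\vp\;,
\end{equation}
with $g=\pm1$ and real $V_1,V_2\in W^{2,\infty}$. The initial state is the ground
coherent mode. This is the normalized stationary solution of the undriven equation
given by the implicit function theorem. It equals $\vp_0+O(\ep)$ in $X$, and its
eigenvalue is $E_0+O(\ep)$.

The field is tuned to a vortex level $E_1$ of $H_0$, of multiplicity exactly two.
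Its normalized eigenfunctions $\vp_\pm$ have angular momenta $\pm\ell\ne0$, and
$|\vp_+|=|\vp_-|\equiv|\vp_1|$. We put $\om_0=E_1-E_0$ and $\om=\om_0+\ep\Delta$.
Let $A$ be the restriction of $H_0-E_0$ to the orthogonal complement of
$\vp_0,\vp_+,\vp_-$, and let $\Omega_j>0$ be its eigenvalues. The trap is called
{\it nonresonant} if, for some $\gamma_0>0$ and $s\ge1$,
\begin{equation}\label{dio}
|\Omega_j+\Omega_{j'}-k\om_0|\ge\gamma_0(1+|k|)^{-s}
\qquad\mbox{for all } j,\ j' \mbox{ and } k\in\mathbb Z\;.
\end{equation}
Taking $j'=j$ and $2k$ in place of $k$ gives a lower bound for
$|\Omega_j-k\om_0|$ as well.

Let $K$ be the integer part of $\ep^{-1/(6s+6)}$. We consider two ways of
switching on the field,
\begin{equation}\label{env}
a(t)=\frac1{1+\exp(K-\sqrt\ep\,t)}\quad\mbox{(smooth)}\;,\qquad
a(t)\equiv1\quad\mbox{(sudden)}\;.
\end{equation}
Both satisfy $da/dt=\sqrt\ep\,a(1-a)$. Put $t_1=2K/\sqrt\ep$ in the first case and
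$t_1=0$ in the second. Then $1-a\le e^{-K}$ for $t\ge t_1$. Also
$\ep t_1\le2\ep^{1/3}$, so the switching is much faster than a population swing.

Write the solution as
$$
\vp=e^{-iE_0t}\psi\;,\qquad
\psi=c_0\vp_0+e^{-i\theta}(c_+\vp_++c_-\vp_-)+z\;,\qquad\theta=\om t\;,
$$
with $z$ orthogonal to the three modes. Denote $n_j=|c_j|^2$ and $n=n_++n_-$.
For $u=(c,z)$, equation (\ref{gp}) has the form $i\,du/dt=\prt H/\prt\bar u$, where
$H=(z,Az)+\ep P$ and
\begin{equation}\label{P}
P=\frac g2\int|\psi|^4\,d{\bf r}
+a\int(V_1\cos\theta+V_2\sin\theta)|\psi|^2\,d{\bf r}-\Delta n\;.
\end{equation}
Define the amplitudes
$$
g_{jk}=g\int|\vp_j|^2|\vp_k|^2d{\bf r}\;,\quad
\alpha=2g_{01}-\frac{g_{00}+g_{11}}2\;,\quad
\beta_\pm=\int\vp_0(V_1-iV_2)\vp_\pm\,d{\bf r}\;.
$$
We assume $\alpha\ne0$ and $\beta_+\ne0$, and choose the phases of $\vp_\pm$ so
that $\beta_\pm/\alpha\ge0$. The dimensionless parameters are
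\begin{equation}\label{par}
b=\frac{\beta_+}\alpha\;,\qquad\eta=\frac{\beta_-}{\beta_+}\;,\qquad
\kappa=\frac{g_{11}}\alpha\;,\qquad
\delta=\frac1\alpha\left(\Delta+\frac{g_{00}-g_{11}}2\right)\;.
\end{equation}
Throughout, $|\delta|\le2$. The parameter $\kappa$ depends only on the trap and the
level. A field $v[\cos(\ell\phi-\om t)+\eta\cos(\ell\phi+\om t)]$, where $\phi$ is
the azimuth and $v$ is axially symmetric, has exactly the ratio $\eta$.

At $z=0$, the mean over $\theta$ of the quartic term in (\ref{P}) is
$\frac12g_{00}n_0^2+2g_{01}n_0n+\frac12g_{11}(n^2+2n_+n_-)$. Therefore the mean
of $P$ at $z=0$, $a=1$ is
\begin{equation}\label{mean}
\langle P\rangle=\alpha\cH+\frac{g_{00}}2\,|c|^4
+\frac{g_{11}-g_{00}}2\,(|c|^2-1)\,n\;,
\end{equation}
where
\begin{equation}\label{H}
\cH=n_0n+\kappa n_+n_--\delta n+b\,{\rm Re}\,[\bar c_0(c_++\eta c_-)]\;.
\end{equation}
With a prime for the derivative in the slow time $\tau=\ep|\alpha|(t-t_1)$, the
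equations $ic'=\prt\cH/\prt\bar c$ read
\begin{equation}\label{three}
\begin{aligned}
ic_0'&=nc_0+\tfrac12b\,(c_++\eta c_-)\;,\\
ic_+'&=(n_0+\kappa n_--\delta)c_++\tfrac12b\,c_0\;,\\
ic_-'&=(n_0+\kappa n_+-\delta)c_-+\tfrac12b\,\eta c_0\;.
\end{aligned}
\end{equation}
For $\eta=0$ and $c_-=0$, they are equivalent to the two-mode equations of Ref. [5].

\section{Change of Variables}

We now relate (\ref{three}) to (\ref{gp}), assuming (\ref{dio}). The driven
equation has no conserved energy, so we must also show that the field does not heat
the other modes. In this section, $\ep$ is small and constants are independent of
$\ep$ and $\delta$.

Treat $u$ and $\bar u$ as independent variables, with the norm
$(|c|^2+\|z\|_X^2)^{1/2}$. For $1\le r\le2$, consider the complex domain in which
both have norm less than $2r$, $|{\rm Im}\,\theta|<2r$, and $a,\Delta$ lie within
distance $r$ of their real ranges. Our Hamiltonians $F$ are holomorphic on this
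domain, $2\pi$-periodic in $\theta$, and real on physical values of the variables.
Let $|F|_r$ be the supremum of $|F|$ plus the norms of $\prt F/\prt u$ and
$\prt F/\prt\bar u$. These gradients are defined by the $L^2$ pairing but measured
in the norm just introduced. Since $X$ is an algebra, $|P|_2\le C$.

The free flow
$\Phi^t:(z,\bar z,\theta)\mapsto(e^{-iAt}z,e^{iAt}\bar z,\theta+\om_0t)$
preserves these domains and norms. Put
$$
D_0F=\frac d{dt}\,F\circ\Phi^t\Big|_{t=0}\;,\qquad
D_1F=\sqrt\ep\,a(1-a)\,\prt_aF+\ep\Delta\,\prt_\theta F\;,
$$
and let $\gamma=\frac13\gamma_0(1+2K)^{-s}$, so that $K/\gamma\le C\ep^{-1/6}$.
Fix a real even Schwartz function $w$ of integral one whose Fourier transform is
supported in $[-1,1]$. Define
$$
F^\flat=\int\gamma w(\gamma t)\,F\circ\Phi^t\,dt\;,\qquad
F^\sharp=\int\left[\int_{-\infty}^{\gamma t}w(x)\,dx-{\bf 1}_{t>0}\right]
F\circ\Phi^t\,dt\;.
$$
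The operation $\flat$ deletes every term whose frequency under $\Phi^t$ exceeds
$\gamma$ in modulus. Directly from the definitions,
\begin{equation}\label{hom}
D_0F^\sharp=F-F^\flat\;,\qquad|F^\flat|_r\le C|F|_r\;,\qquad
|F^\sharp|_r\le C\gamma^{-1}|F|_r\;.
\end{equation}

Suppose the Hamiltonian is $(z,Az)+Z+R$. Let $\Psi^x$, $0\le x\le1$, be the flow of
$\chi=R^\sharp$ at frozen $\theta,a,\Delta$. If $K|\chi|_r$ is small, then
\begin{equation}\label{lie}
|F\circ\Psi^x-F|_{r-1/K}\le CK\,|\chi|_r\,|F|_r\;.
\end{equation}
Indeed, the difference is an integral of the Poisson bracket $\{F,\chi\}$ composed
with the flow. The vector field of the bracket is a commutator, the field of a
composition is a pull-back, and both are bounded by Cauchy estimates.

The substitution $\Psi^1$ replaces $Z+R$ by
$(Z+R)\circ\Psi^1-\int_0^1(D_0\chi+D_1\chi)\circ\Psi^x\,dx$. This is the usual
formula for a time-dependent canonical transformation. It holds despite the
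unboundedness of $A$: in the variable $e^{iAt}z$, the equation is an ordinary
differential equation in a Banach space, and by (\ref{hom}) the generator is
continuously differentiable in time. The new perturbation is thus
$Z+R^\flat+R_{\rm new}$, with
\begin{align*}
R_{\rm new}={}&(Z+R)\circ\Psi^1-(Z+R)-\int_0^1(D_1\chi)\circ\Psi^x\,dx\\
&-\int_0^1\left[(R-R^\flat)\circ\Psi^x-(R-R^\flat)\right]dx\;.
\end{align*}
As long as $|Z|_r+|R|_r=O(\ep)$, estimates (\ref{hom}), (\ref{lie}) and a Cauchy
estimate for $D_1\chi$ give
$$
|R_{\rm new}|_{r-1/K}\le CK\gamma^{-1}\sqrt\ep\;|R|_r\le C\ep^{1/3}|R|_r\;.
$$

Start from $Z=0$, $R=\ep P$, $r=2$, and make $K$ steps. The remainders decrease
geometrically, which keeps $Z$ of order $\ep$. We arrive at
\begin{equation}\label{nf}
|Z-\ep P^\flat|_1\le C\ep^{4/3}\;,\qquad|R|_1\le C\ep e^{-K}\;,
\end{equation}
where $Z$ is in the range of $\flat$. The total transformation, and its inverse on
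the ball of radius $3/2$, are holomorphic in all variables and differ from the
identity by $O(\ep/\gamma)=O(\ep^{5/6})$. From now on, $c$ and $z$ denote the new
variables.

The harmonics $e^{ik\theta}$ of $Z$ with $|k|>K$ sum to $O(\ep e^{-K})$ in the strip
$|{\rm Im}\,\theta|<1$. We move them into $R$. Expand the remaining harmonics in
$z,\bar z$ and test them on eigenfunctions of $A$, whose span is dense. Up to signs,
the terms independent of $z$ have frequencies $k\om_0$, the linear terms have
$\Omega_j-k\om_0$, and the terms of types $zz$ and $\bar z\bar z$ have
$\Omega_j+\Omega_{j'}-k\om_0$. By (\ref{dio}), the filter has deleted all of these
except the term independent of $z$ with $k=0$. Consequently
\begin{equation}\label{Z}
Z=Z_0(c,a)+(z,Bz)+O(\ep\|z\|_X^3)\;,
\end{equation}
where $B=B(c,\theta,a)$ is complex-linear, symmetric, and of norm $O(\ep)$ on $X$.
Moreover, $Z_0(c,1)=\ep\langle P\rangle+O(\ep^{4/3})$, together with its gradient.

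Next we estimate the initial value of $z$. In both cases of (\ref{env}),
$c(0)=(1,0,0)+O(\ep^{5/6})$ and $\|z(0)\|_X=O(\ep^{5/6})$. Smooth switching gives a
much better bound. At $a=0$, the function $P$ is invariant under the two groups
$$
u\mapsto e^{ix}u\;,\qquad(c_\pm,\theta)\mapsto(e^{ix}c_\pm,\theta+x)\;.
$$
They commute with $\Phi^t$ and $D_1$, and $D_1$ contains no derivative in $a$ at
$a=0$. Hence our transformation at $a=0$ commutes with both groups. The undriven
stationary solution moves along an orbit of these groups, and so does its image.
The $z$ component of the image is therefore $e^{-iE't}z_*$, with $E'=O(\ep)$.
Inserting this in the transformed equation and using (\ref{Z}), we get
$$
\|(A-E')z_*\|_X\le C\ep\left(\|z_*\|_X+e^{-K}\right)\;.
$$
Since $\min\Omega_j>0$, this gives $\|z_*\|_X\le C\ep e^{-K}$. The inverse
transformation is Lipschitz in $a$, and $a(0)\le e^{-K}$. Thus
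$\|z(0)\|_X\le Ce^{-K}$. Setting
\begin{equation}\label{rho}
\rho=e^{-K/2}\quad\mbox{(smooth)}\;,\qquad\rho=\ep^{4/5}\quad\mbox{(sudden)}\;,
\end{equation}
we have in both cases $\|z(0)\|_X\le\rho$, $e^{-K}\le\rho^2$ and
$\rho^{2/3}\le\ep^{1/3}$.

To propagate this bound, we use a lemma of Lax [20]. If a real-linear operator $S$
is bounded on $X$ and symmetric for ${\rm Re}(\cdot,\cdot)$, then its $L^2$ norm does
not exceed its $X$ norm. Indeed, for $\|f\|=1$, repeated use of the Schwarz
inequality gives $\|Sf\|^{2^j}\le\|S^{2^j}f\|\le\|S\|_X^{2^j}\|f\|_X$, and one lets
$j\to\infty$.

Consider the maximal time interval on which $\ep t\le\rho^{-1/3}$ and
$\|z\|_X\le\rho^{1/3}$. On it, conservation of $\|\vp\|$ gives
$|c|^2=1+O(\ep^{1/3})$, so the solution stays well inside our domain. Write
$$
i\dot z=Az+F(t,z)\;,\qquad F=\prt(Z+R)/\prt\bar z\;,
$$
where the dot means $d/dt$. The explicit time dependence of $F$ comes from
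$c,\theta,a$, whose velocities are bounded. By (\ref{nf}), (\ref{Z}) and Cauchy
estimates, $F(t,0)$ and $\prt_tF(t,0)$ are $O(\ep\rho^2)$ in $X$. The real
derivatives in $z$ satisfy
$$
\|F_z-B\|_{X\to X}\le C\ep\rho^{1/3}\;,\qquad\|\prt_tF_z\|_{X\to X}\le C\ep\;.
$$
These operators, like $B$, are Hessians of real functions. By the lemma, their
bounds also hold in $L^2$, and $F_z$ is continuous in the $L^2$ operator norm.
Since $z$ is continuous in $X$ and $C^1$ in $L^2$, the function $F(t,z(t))$ is
$C^1$ in $L^2$. So $\dot z$ solves the differentiated equation in its Duhamel form.
The symmetric operators $A$ and $B$ do not change $L^2$ norms, whence
$$
\frac{d\|z\|}{dt}\le C\ep\left(\rho^{1/3}\|z\|+\rho^2\right),\qquad
\frac{d\|\dot z\|}{dt}\le C\ep\left(\rho^{1/3}\|\dot z\|+\|z\|+\rho^2\right).
$$
Gronwall's inequality yields $\|z\|\le C\rho$ and $\|\dot z\|\le C\rho(1+\ep t)$.
The equation itself then gives
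$$
\|z\|_X\le\|\dot z\|+\|F\|+\|z\|\le C\rho^{2/3}\;.
$$
This improves the assumed bound. Hence the solution exists, and obeys these
estimates, up to $\ep t=\rho^{-1/3}$.

Finally, (\ref{Z}) implies
$$
i\dot c=\frac{\prt Z_0}{\prt\bar c}+O(\ep\rho^{4/3})\;,\qquad
|\dot Z_0|\le C\left(\ep^2\rho^{4/3}+\ep\dot a\right)\;.
$$
Before $t_1$, the vector $c$ moves by $O(\ep^{1/3})$. After $t_1$, the quantity
$Z_0/\ep$ changes by $O(\rho)$ in total. As $\cH(1,0,0)=0$, it follows from
(\ref{mean}) that $\cH=O(\ep^{1/3})$ throughout. Up to $O(\ep^{1/3})$, the gradient
of the last two terms of (\ref{mean}) is a real multiple of $c$. We remove it by a
common time-dependent phase. If $\alpha<0$, we also replace $c$ by $\bar c$. This
proves the following.

\begin{theorem}
Let (\ref{dio}) hold, let $\ep$ be small, and put
$\tau_\ep=\frac12|\alpha|\rho^{-1/3}$. There is a function $c(\tau;\delta)$ on
$0\le\tau\le\tau_\ep$, jointly continuous and $C^1$ in $\tau$, for which the four
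quantities
\begin{equation}\label{pseudo}
c(0)-(1,0,0)\;,\qquad ic'-\frac{\prt\cH}{\prt\bar c}\;,\qquad
|c|^2-1\;,\qquad\cH(c)
\end{equation}
are uniformly $O(\ep^{1/3})$. The true populations $|(\vp_j,\vp)|^2$, $j=0,\pm$,
differ from $|c_j|^2$ by $O(\ep^{1/3})$. The part of $\vp$ orthogonal to the three
modes is $O(\ep^{1/3})$ in $X$.
\end{theorem}

\section{General Analysis}

In this section $\eta>0$ is small, and $\ep$ is so small that the quantities
(\ref{pseudo}) are less than $\eta^3$ in modulus. Nothing else about equation
(\ref{gp}) will be needed.

We begin with the two-mode problem, $\eta=0$ and $c_-=0$. Its phase space is the
sphere of normalized pairs $(c_0,c_+)$ modulo a common phase. For $0<m<3/4$, put
$$
\mu=m(1-m)\;,\qquad\lambda=m\sqrt{3-4m}\;,\qquad\nu=\mu+\kappa m\;,
$$
and take $\delta=\delta_*$, with
\begin{equation}\label{curve}
b=2m\sqrt\mu\;,\qquad\delta_*=(1-m)(1-2m)\;.
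\end{equation}
Each $b$ in $(0,3\sqrt3/8)$ corresponds to one $m$. Substitution in (\ref{three}),
using $1-\delta_*=m+2\mu$, shows that
\begin{equation}\label{sep}
c_0=e^{-i\mu\tau}\,[m+(1-m)q]\;,\qquad c_+=e^{-i\mu\tau}\sqrt\mu\,(q^{-1}-1)
\end{equation}
is a normalized solution whenever $|q|=1$ and $q'=i(m-n_+)q$, where
$n_+=\mu|1-q|^2$. Two such functions are
\begin{equation}\label{q}
q_\dn=\frac{\lambda+imT}{\lambda-imT}\;,\qquad
q_\up=\frac{\lambda T+im}{\lambda T-im}\;,\qquad T=\tanh\frac{\lambda\tau}2\;.
\end{equation}
As $\tau\to\pm\infty$, both solutions tend to the point $c_+/c_0=-\sqrt{m/(1-m)}$.
In the canonical variables $n_+$ and $\arg(c_+/c_0)$, the Hessian of $\cH$ at this
point is diagonal, with entries $m/(2\mu)-2$ and $2m\mu$. So the point is a saddle
with exponents $\pm\lambda$.

On the {\it lower loop} $\dn$, the population $n_+$ falls from $m$ to $0$ and
returns. On the {\it upper loop} $\up$, it rises from $m$ to $4\mu$ and returns.
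The lower loop passes through the ground state at $\tau=0$. Thus (\ref{curve}) is
the two-mode critical curve. The line $b+\delta=1/2$ is its tangent at $m=1/2$.

We now restore the third mode. Fix $m$ and $b$ as in (\ref{curve}), assume
$\nu\ne0$, and let $\delta-\delta_*=O(\eta^2)$. Write $c_-=\eta\zeta$. As long as
$\zeta$ is bounded, the pair $(c_0,c_+)$ obeys the two-mode equations at $\delta_*$
up to $O(\eta^2)$, and
\begin{equation}\label{zeta}
i\zeta'=(n_0+\kappa n_+-\delta_*)\zeta+\tfrac12b\,c_0+O(\eta^2)\;.
\end{equation}
On a loop $\sigma\in\{\dn,\up\}$, the coefficient of $\zeta$ equals
$\nu+\mu+(\kappa-1)(n_+-m)$. Introduce
$$
Y=c_0+\frac{2\nu}b\,\zeta\;,\qquad
Q_\sigma=\left[\frac{q_\sigma(\tau)}{q_\sigma(0)}\right]^{1-\kappa},\qquad
G_\sigma=Q_\sigma\,[m+(1-m)q_\sigma]\;,
$$
taking the continuous branch with $Q_\sigma(0)=1$. Along (\ref{sep}), equation
(\ref{zeta}) without its error term is equivalent to
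\begin{equation}\label{Y}
\left(e^{i(\nu+\mu)\tau}Q_\sigma Y\right)'=e^{i\nu\tau}G_\sigma'\;.
\end{equation}
The effects of a complete loop, and of the initial half loop with $Y(0)=1$, are
therefore measured by the Melnikov integrals
\begin{equation}\label{M}
M_\sigma=\int_{-\infty}^\infty e^{i\nu\tau}G_\sigma'\,d\tau\;,\qquad
M_0=1+\int_0^\infty e^{i\nu\tau}G_\dn'\,d\tau\;.
\end{equation}
They depend only on $m$ and $\kappa$. We call the loop $\sigma$ {\it admissible} if
\begin{equation}\label{adm}
0<|M_\sigma|<2|M_0|\;.
\end{equation}
Suppose that at least one loop is admissible. The detuning will be varied as
\begin{equation}\label{dc}
\delta=\delta_c+\eta^2p\;,\qquad
\delta_c=\delta_*+\eta^2\,\frac{m\mu}\nu\left(|M_0|^2-1+m\right)\;,\qquad|p|\le1\;.
\end{equation}

Let $\cH_2$ be the two-mode Hamiltonian at $\delta_*$, evaluated on the pair
$(c_0,c_+)$ after normalization. We have $n_0+n_+=1-\eta^2|\zeta|^2+O(\eta^3)$, so
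the bound $\cH=O(\eta^3)$ becomes
\begin{equation}\label{en0}
\cH_2=(\delta-\delta_*)n_+-\eta^2\left[(n_0+\kappa n_+-\delta_*-n_0n_+)|\zeta|^2
+b\,{\rm Re}\,\bar c_0\zeta\right]+O(\eta^3)\;.
\end{equation}
By the Morse lemma, there are coordinates $(x,y)$ on the sphere, centered at the
saddle, in which $\cH_2=xy$. Put $W=Y\bar c_0/|c_0|$. Near the saddle, and for
bounded $W$,
\begin{equation}\label{loc}
\begin{gathered}
x'=\Lambda x+O(\eta^2)\;,\qquad y'=-\Lambda y+O(\eta^2)\;,\qquad
\Lambda=\lambda+O(|x|+|y|)\;,\\
iW'=\nu W+O(|x|+|y|+\eta^2)\;.
\end{gathered}
\end{equation}
At the saddle, the coefficient of $|\zeta|^2$ in the square bracket of (\ref{en0})
is $\nu$. Completing the square gives
\begin{equation}\label{en}
xy=\eta^2\left[h+O(|x|+|y|+\eta)\right]\;,\qquad
h\equiv mp+\frac{b^2}{4\nu}\left(|M_0|^2-|W|^2\right)\;.
\end{equation}
This relation has the same accuracy at every visit to the saddle, however late.
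That is why errors will not accumulate.

We cut the motion into passages through the box $|x|,|y|\le d$ and passages along
the loops. The constants are chosen in the following order: a small $h_2>0$, then
\begin{equation}\label{h1}
h_1=h_2\exp(-9\pi\lambda/|\nu|)\;,
\end{equation}
then $d$, and then $\eta$. The symbol $o(1)$ denotes a quantity that can be made
uniformly small by choosing $d$, and afterwards $\eta$, small enough. We restrict
$p$ to $|p|\le2h_2/m\le1$. Then $|h|\le h_2$ implies $|W|=|M_0|+O(h_2)$.

\medskip
{\it Passage through the box.} Suppose the solution enters through $|y|=d$, with
values $W_{\rm in}$ and $h$ such that $h_1\le|h|\le h_2$. We claim that it leaves
through the side $|x|=d$ on which $x$ has the sign of $hy$, after a time $\Theta$,
and that
\begin{equation}\label{box}
\Theta=\frac1\lambda\log\frac{d^2}{\eta^2|h|}+o(1)\;,\qquad
W_{\rm out}=e^{-i\nu\Theta}W_{\rm in}+o(1)\;.
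\end{equation}

Count time from the entry. Follow the solution as long as it is in the box,
$\tau\le\eta^{-1/2}$, and $|e^{i\nu\tau}W-W_{\rm in}|\le\sqrt d$. By (\ref{en}),
$xy=\eta^2h\,(1+o(1))$. So $x$ and $y$ keep their signs, and
$\max(|x|,|y|)\ge\eta\sqrt{h_1/2}$. By (\ref{loc}), $|x|-|y|$ is then increasing.
Before and after it vanishes we have, respectively,
$$
(\log|y|)'=-\lambda+O\left(|y|+\eta/\sqrt{h_1}\right),\qquad
(\log|x|)'=\lambda+O\left(|x|+\eta/\sqrt{h_1}\right).
$$
Both rates exceed $\lambda/2$ in modulus. Hence the two stages last
$O(\log(1/\eta))$, and $\int(|x|+|y|)\,d\tau=O(d)$. Therefore $e^{i\nu\tau}W$ changes
by only $O(d+\eta^2\log(1/\eta))$, and the interval can end only by an exit through
$|x|=d$. The two stages meet at $|x|=|y|=\eta\sqrt{|h|}\,(1+o(1))$. Integrating the
two rates proves (\ref{box}).

\medskip
{\it Passage along a loop.} Inside the box, the level $\cH_2=0$ consists of the two
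axes. Each side $x=\pm d$ is therefore the start of one loop, and that loop next
meets the box transversally on a side $|y|=d$. Our solution leaves with
$y=O(\eta^2/d)$. The travel time is bounded for fixed $d$, so Gronwall's inequality
applies. Up to a constant phase, a time shift, and an error $O_d(\eta^2)$, the
solution follows (\ref{sep}) and (\ref{Y}). It returns to the box with
\begin{equation}\label{loop}
W_{\rm new}=e^{i\vartheta_\sigma}(W_{\rm out}+J_\sigma)+o(1)\;,\qquad
|J_\sigma|=|M_\sigma|+o(1)\;.
\end{equation}
For given $m$ and $\kappa$, the real number $\vartheta_\sigma$ and the complex number
$J_\sigma$ depend only on $\sigma$ and $d$. In the same way, the initial half loop
brings the solution to the box with $W=W_0+o(1)$, where $W_0$ is independent of $p$
and $|W_0|=|M_0|+o(1)$. All these crossings are transversal, so their times depend
continuously on $p$.

\medskip
{\it Choice of the detuning.} We say that a solution {\it follows the word}
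$\sigma_1\ldots\sigma_N$ if, after the initial half loop, it makes $N$ such pairs
of passages, along the loops $\sigma_1,\ldots,\sigma_N$. A closed interval of values
of $p$ is {\it good} for this word if all its solutions follow the word and, at the
final entry into the box, the following hold:
\begin{itemize}
\item[(i)] $|h|\le h_2$ on the interval, with the values $h_2$ and $-h_2$ at its ends;
\item[(ii)] a continuous branch of $\arg W$ has oscillation at most $2\pi$ on the
interval.
\end{itemize}
At the first entry, $h=mp+o(1)$ and $\arg W$ is almost constant. So there is a good
interval for the empty word.

Take a good interval for some word, and an admissible loop $\sigma$. The next loop
is determined by the sign of $h$. By (i), there is a subinterval on which $h$ has
the sign leading to $\sigma$, and $|h|$ runs from $h_2$ to $h_1$ while staying
between these values. By (\ref{h1}), (\ref{box}) and (ii), the continuous argument of
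$W_{\rm out}$ changes across it by at least $9\pi-2\pi-o(1)>5\pi$. Its range
therefore contains two disjoint segments
$$
[\arg J_\sigma+2\pi k,\ \arg J_\sigma+2\pi k+\pi]\;,\qquad k\in\mathbb Z\;.
$$
Choose two subintervals that are mapped onto these segments, ends going to ends.
They are disjoint.

By (\ref{loop}), the values of $|W_{\rm new}|$ at the ends of either subinterval are
$$
|M_0|+|M_\sigma|\qquad\mbox{and}\qquad\big|\,|M_0|-|M_\sigma|\,\big|\;,
$$
up to $O(h_2)+o(1)$. By (\ref{adm}), the first number is greater than $|M_0|$ and the
second is smaller. If $h_2$ was fixed small enough, depending only on $m$ and
$\kappa$, the new values of $h$ at the two ends have opposite signs and exceed $h_2$
in modulus. A further subinterval then satisfies (i). On it,
$W_{\rm out}+J_\sigma$ has modulus close to $|M_0|$ and lies in one closed half-plane
bounded by the line $\mathbb RJ_\sigma$. So $\arg W_{\rm new}$ has oscillation at
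most $\pi+o(1)$, which gives (ii).

Thus every good interval contains two disjoint good intervals for the word extended
by $\sigma$. The constants are the same at each step, and each step takes a time
$O(\log(1/\eta))$. We may continue as long as Theorem 1 applies. For fixed $\eta$ and
small $\ep$, by (\ref{rho}), this allows more than $N_\ep+1$ steps, where
\begin{equation}\label{N}
N_\ep=\exp\left(\tfrac17\,\ep^{-1/(6s+6)}\right)\quad\mbox{(smooth)}\;,\qquad
N_\ep=\ep^{-1/4}\quad\mbox{(sudden)}\;.
\end{equation}

\medskip
{\it The locked side.} For $\kappa>0$, the energy also shows where unlocking is
impossible. Let $|c|=1$, $n=m$, and $v=|c_-|$. Using (\ref{curve}) and
$\sqrt{m-v^2}\le\sqrt m-v^2/(2\sqrt m)$ in (\ref{H}), we obtain
$$
\cH\ge(\delta_*-\delta)m+(\nu-\kappa v^2)v^2-b\eta\sqrt{1-m}\;v\;.
$$
Here $\nu-\kappa v^2\ge\mu$. The last two terms can thus have a negative sum only
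for $v=O(\eta)$, and the sum is at least $-\eta^2m^2\mu(1-m)/\nu-O(\eta^4)$. If
\begin{equation}\label{lock}
\delta\le\delta_c-\eta^2\,\frac{m\mu}\nu\,|M_0|^2-\eta^3\;,
\end{equation}
then $\cH\ge m\eta^3/2$ on the surface $n=m$. By Theorem 1, this surface cannot be
reached when $\ep$ is small. We have proved the main result.

\begin{theorem}
Let the trap be nonresonant and $\alpha\ne0$. Let $b=2m\sqrt\mu$ with $0<m<3/4$ and
$\nu\ne0$. For every sufficiently small $d$ there is $\eta_0(m,\kappa,d)>0$ with the
following property. For any field with $0<\eta<\eta_0$ and all sufficiently small
$\ep$, the solution of (\ref{gp}) starting from the ground coherent mode behaves as
follows.

{\rm(a)} Let $1\le N\le N_\ep$, and take any word of $N$ admissible loops. The window
$|\delta-\delta_c|\le\eta^2$ contains $2^N$ disjoint intervals of detunings on which
the solution follows this word. At one end of each interval the next loop is the
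lower one, and at the other end it is the upper one.

{\rm(b)} If $\kappa>0$ and (\ref{lock}) holds, the total vortex population stays below
$m+O(\ep^{1/3})$ for $0\le\tau\le\tau_\ep$.
\end{theorem}

In terms of the measured population $|(\vp_+,\vp)|^2$, part (a) describes a
succession of plateaus at the height $m+O(d)$, each lasting a slow time
$(2/\lambda)\log(1/\eta)+O(1)$. Between plateaus, the population drops to
$O(\eta^2)$ for each symbol $\dn$ and rises to $4\mu+O(\eta^2)$ for each symbol $\up$.

On the two sides of its critical line, the two-mode theory allows only the words
$\dn\dn\dn\ldots$ and $\up\dn\up\dn\ldots$ In the full equation, admissibility of
the lower loop already means that unlocking can be delayed by any number
$N\le N_\ep$ of swings, and that it then has at least $2^N$ thresholds. If both loops
are admissible, every word occurs. One of them is $\up\up\up\ldots$, in which the
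condensate leaves the ground state and stays locked on the vortex side.

\section{Explicit Solution}

It remains to check (\ref{adm}) and (\ref{dio}). In the variable $\lambda\tau$, the
integrands in (\ref{M}) are analytic in the parameters and decay exponentially,
uniformly in small complex neighbourhoods of real parameter values. So $M_0$, $M_\dn$
and $M_\up$ are real-analytic on the strip $0<m<3/4$, $\kappa\in\mathbb R$. From
$G_\dn(-\tau)=\overline{G_\dn(\tau)}$ we get
\begin{equation}\label{sym}
M_\dn=2i\,{\rm Im}\,M_0\;.
\end{equation}
The lower loop is therefore admissible exactly when the real and imaginary parts of
$M_0$ are both nonzero.

Consider the point $m=1/2$, that is, $b=1/2$ and $\delta_*=0$, around which the
figures of Ref. [5] were computed. Here the upper loop reaches complete population
transfer, $\nu=(1+2\kappa)/4$, and $q_\up=-1/q$, where
$$
q\equiv q_\dn=\frac{1+i\sinh(\tau/2)}{\cosh(\tau/2)}\;,\qquad
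G_\dn=\frac{q^{1-\kappa}+q^{2-\kappa}}2\;,\qquad
G_\up=\frac{q^{\kappa-1}-q^{\kappa-2}}2\;.
$$
For $\kappa=2$, so that $\nu=5/4$, the Fourier transforms of $1/\cosh$ and
$1/\cosh^2$ give
\begin{equation}\label{k2}
M_\dn=-i\pi\nu\left(\frac1{\sinh\pi\nu}+\frac1{\cosh\pi\nu}\right),\qquad
M_\up=i\pi\nu\left(\frac1{\sinh\pi\nu}-\frac1{\cosh\pi\nu}\right).
\end{equation}
Both are nonzero. As functions of $\kappa$, they thus have only isolated zeros.

Next we bound $M_0$ from below for all $\kappa\ge1$. Write $q=e^{2i\vartheta}$. For
$\tau\ge0$, the angle $\vartheta$ increases from $0$ to $\pi/4$, with
$\vartheta'=\frac14\cos2\vartheta$. Put $j=3-2\kappa\le1$. Then
$e^{i\nu\tau}G_\dn=e^{iS}\cos\vartheta$, where $S=\nu\tau+j\vartheta$ and
$S'=1-\frac j2\sin^2\vartheta>0$. The function $f=\cos\vartheta/S'$ decreases from
$1$ to $1/(\sqrt2\,\nu)$, because its derivative with respect to $\cos\vartheta$ has
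the sign of $1-\frac j2(1+\cos^2\vartheta)\ge0$. Two integrations by parts give
$M_0=\nu\left(1+\int_0^\infty e^{iS}f'\,d\tau\right)$. Hence
\begin{equation}\label{low}
{\rm Re}\,M_0\ge\nu\left(1-\int_0^\infty|f'|\,d\tau\right)=\frac1{\sqrt2}\;.
\end{equation}

To bound $M_\up$, note that $q$ has neither zeros nor poles in
$|{\rm Im}\,\tau|<\pi$, and that
$$
G_\up'=\frac{i}{4\cosh(\tau/2)}
\left[(\kappa-1)q^{\kappa-1}-(\kappa-2)q^{\kappa-2}\right]\;.
$$
Move the contour to $\tau=x+i\pi/2$. On this line, $|q|\le1$ and
$|q\cosh(\tau/2)|=\cosh(x/2)-1/\sqrt2$. The reciprocal of the last expression has the
integral $3\sqrt2\,\pi$. For $\kappa\ge1$, it follows that
\begin{equation}\label{upp}
|M_\up|\le\frac{3\sqrt2\,\pi}4\,\max(1,2\kappa-3)\,e^{-\pi(1+2\kappa)/8}
\le\frac{3\sqrt2\,\pi}4\,e^{-3\pi/8}<1.03\;.
\end{equation}
For $\kappa\ge2$, the second inequality uses $xe^{-\pi x/8}\le8/(\pi e)<1$ with
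$x=2\kappa-3$. Together, (\ref{low}) and (\ref{upp}) give $|M_\up|<2|M_0|$ for every
$\kappa\ge1$.

As an example of a nonresonant trap, take in the plane
\begin{equation}\label{trap}
U=r^2+\xi e^{-\pi r^2}\;,\qquad r=|{\bf r}|\;,\quad\xi\in\mathbb R\;,
\end{equation}
and let $E_1$ be the lowest level with $\ell=1$. Any positive transcendental number
could replace $\pi$ in the exponent. The eigenvalues are simple in each angular
momentum sector. So they and their eigenfunctions are analytic in $\xi$, with
$|dE_j/d\xi|\le1$. For two states $j,j'$ other than the three resonant ones, let
$$
D(\xi)=E_j+E_{j'}-2E_0-k\om_0\;.
$$
At $\xi=0$, each density $|\vp_j|^2$ is $\pi^{-1}e^{-r^2}$ times a rational polynomial
in $r^2$ with a positive leading coefficient. The degree is $0$ or $1$ for the three
resonant states, and at least $2$ for all the others. By first-order perturbation
theory, $dD/d\xi$ at $0$ is therefore a nonzero rational polynomial in $1/(1+\pi)$,
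and it cannot vanish. The same is true of $d\om_0/d\xi$. Thus every $D$, and also
$d\om_0/d\xi$, has only isolated zeros.

On a compact interval where $d\om_0/d\xi\ne0$, we have $|dD/d\xi|\ge1$ for all large
$|k|$. For such $k$, only $O(k^4)$ pairs $j,j'$ can give $|D|<1$. The set on which some
$|D|<|k|^{-6}$ therefore has measure $O(k^{-2})$. By the Borel-Cantelli lemma, almost
every $\xi$ lies in only finitely many of these sets. For each remaining $k$, only
finitely many $|D|$ are below $1$, and for almost every $\xi$ none is zero. This
proves (\ref{dio}) with $s=6$. The case $j=j'$, $k=2$ shows that $E_1$ has
multiplicity exactly two. If a harmonic confinement is added in a third direction,
the same argument in its frequency gives (\ref{dio}) with $s=8$ for almost every
frequency, and $\kappa$ is unchanged.

In the plane at $\xi=0$, one finds $g_{00}=g/(2\pi)$ and $g_{01}=g_{11}=g/(4\pi)$. So
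$\alpha=g/(8\pi)$ and $\kappa=2$. By analyticity, $\alpha$ has isolated zeros, and
$\kappa(\xi)$ either equals $2$ identically or takes each value at most countably
often. Combining this with (\ref{sym})--(\ref{upp}), we have the following.

\begin{theorem}
{\rm(a)} Outside a closed set of measure zero in $(m,\kappa)$, one has $\nu\ne0$ and the
lower loop is admissible.

{\rm(b)} At $b=1/2$, both loops are admissible for all $\kappa\ge1$ outside a discrete
set, which does not contain $\kappa=2$.

{\rm(c)} For almost every $\xi$, Theorem 2 applies to the trap (\ref{trap}) at $b=1/2$,
with $s=6$ and with the lower loop admissible. For almost every small $\xi$, both
loops are admissible.
\end{theorem}

A suitable field for this trap is
$v_0\,re^{-r^2}[\cos(\phi-\om t)+\eta\cos(\phi+\om t)]$, with $v_0$ fixed by $b=1/2$.
For almost every small $\xi$, and with smooth switching, it realizes every word of
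length up to $\exp(\frac17\ep^{-1/42})$, for either sign of the interaction.

To summarize, in the resonant excitation of a vortex, an arbitrarily small
counter-rotating component of the field replaces the critical line by a window
containing exponentially many thresholds. In this window, the ground state of the
full nonlinear Schr\"odinger equation follows any exponentially long sequence of
admissible swings, selected by the frequency alone. The result is asymptotic: $\eta$
is small, and $\ep$ is small depending on $\eta$. It does not cover strong coupling or
infinite times, and it does not assert chaos for a nondegenerate level or a perfectly
rotating field.

\end{document}
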